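\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\inv}{inv}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Ak}{{\mathbf A_k}}
\newcommand{\Gm}{\mathbf G_m}
\newcommand{\cG}{\mathcal G}
\newcommand{\cU}{\mathcal U}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\et}{\textup{\'et}}
\newcommand{\conn}{\textup{conn}}
\newcommand{\sdesc}{\textup{2-desc}}

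\begin{document}
\title[Brauer--Manin obstruction via Tate duality]
{The Brauer--Manin obstruction on algebraic stacks via Tate duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two main theorems of Lv and Wu on the
Brauer--Manin obstruction for algebraic stacks over number fields, under
weaker hypotheses. On every algebraic stack, the Brauer--Manin set coincides
with the second descent set and lies in the connected descent set. For smooth,
geometrically connected, quasi-separated stacks of finite type with affine
stabilizers, the Brauer--Manin set commutes with products. Both results are
deduced from Tate's duality theorem for the id\`ele class group. The first
proof uses no geometric property of the stack. The second uses no K\"unneth
decomposition, no universal torsors and no descent of ad\`elic points.
\end{abstract}
\maketitle

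\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a number field $k$, with ad\`ele ring $\Ak$.

Let $X$ be a $k$-variety and put $\Br X=H^2_\et(X,\Gm)$. A point $x\in X(\Ak)$
pulls a class $b\in\Br X$ back to $b(x)\in\Br\Ak=\bigoplus_v\Br k_v$, and class
field theory tells us that
\[
 \sum_v\inv_v b(x_v)=0
 \quad\Longleftrightarrow\quad
 b(x)\text{ comes from }\Br k .
\]
The points satisfying this for all $b$ form the Brauer--Manin set
$X(\Ak)^{\Br}$. The condition on the right makes sense for other cohomology
functors as well, and for stacks in place of varieties.

For varieties, Harari \cite{Har02} proved that abelian gerbes and torsors under
connected linear groups give nothing finer than the Brauer--Manin set.
Skorobogatov and Zarhin \cite{SZ14} proved that this set commutes with products
of smooth projective geometrically integral varieties, and Lv \cite{Lv20}
removed projectivity. Lv and Wu \cite{LW23} carried both results over to
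certain smooth stacks. Their comparison theorem needs the Brauer group to be
torsion, which they obtain from a version of Sansuc's sequence for stacks and a
purity statement. For connected groups they then refer to the argument of
\cite{Har02}. Their product theorem needs, in addition, the descent theory for
groups of multiplicative type, descent of Brauer--Manin sets along torsors, a
K\"unneth formula and universal torsors of $n$-torsion. Further obstructions
have since been compared by Lv, Wu and Zhang \cite{LWZ26} on quotient stacks,
and by Li, Liu, Lv and Zhang \cite{LLLZ26} on Deligne--Mumford stacks.

Here we prove both theorems directly. Section~\ref{frame} sets up the
obstructions and shows how the id\`ele class group detects whether an ad\`elic
class is global. Section~\ref{comparison} contains the comparison theorem, and
Section~\ref{prod} the product theorem. No result of the papers just mentioned
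is used.

To state the results, write $\cX(\Ak)^\sdesc$ for the obstruction set defined by
the functors $H^2(-,G)$ with $G$ commutative linear, and $\cX(\Ak)^\conn$ for
the one defined by the functors $H^1(-,G)$ with $G$ connected linear (see
\ref{points}).

\begin{thm}[Theorems~\ref{thm_2desc} and \ref{thm_conn}]\label{main1}
Every algebraic $k$-stack $\cX$ satisfies
\[
 \cX(\Ak)^{\Br}=\cX(\Ak)^\sdesc\subseteq\cX(\Ak)^\conn .
\]
\end{thm}

\begin{thm}[Theorem~\ref{thm_prod}]\label{main2}
Let $\cX$ and $\cY$ be smooth quasi-separated algebraic $k$-stacks of finite
type with affine stabilizers, with $\cY$ geometrically connected. Then
\[
 (\cX\times_k\cY)(\Ak)^{\Br}\xrightarrow{\ \sim\ }
 \cX(\Ak)^{\Br}\times\cY(\Ak)^{\Br}.
\]
\end{thm}

Theorem~\ref{main1} is \cite[Theorem~1.1]{LW23} with all hypotheses on $\cX$
removed. Quasi-separated Deligne--Mumford stacks have affine stabilizers, and
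so do stacks that are locally quotients of varieties by linear groups. Hence
Theorem~\ref{main2} contains \cite[Theorems~1.2 and 7.2]{LW23}, as well as the
product formulas of \cite{SZ14,Lv20}.

The idea behind Theorem~\ref{main2} is the following. If $y$ is a rational point
of $\cY$, a class $b\in\Br(\cX\times_k\cY)$ restricts to a class
$b_y\in\Br\cX$, and $b(x,y)=b_y(x)$ for all $x$. We show that a class $b_y$
with this property still exists when $y$ is only a point of $\cY(\Ak)^{\Br}$.

Several ideas are borrowed. Corollary~\ref{cor_PT} is part of the Poitou--Tate
sequence, and we derive it in the manner of \cite[I.4]{Mil06}. Testing a gerbe
against characters is Harari's idea \cite[Proposition~1]{Har02}; we only observe
that the reduction to finite groups made in \cite{LW23}, which is where
torsionness enters, is unnecessary. For $\cX=BG$, the statement about connected
groups amounts to Kottwitz's description of the image of $H^1(k,G)$ in
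$\bigoplus_vH^1(k_v,G)$ \cite[Section~2]{Kot86}; see \cite{CX09,Dhi25} for its
relation to Brauer groups. We therefore prove this statement rather than quote
it, using the classical device of a torus that is anisotropic at an auxiliary
place (cf.\ \cite{Kot86,Bor98}). The closest precursor of our key
Proposition~\ref{prop_split} is the theorem of Harpaz and Schlank \cite{HS13}
that identifies the Brauer--Manin set of a smooth variety with their \'etale
homology obstruction; compare also the retractions studied in \cite{BCS08}.
Lemma~\ref{lem_torsion} is a case of a theorem in \cite[Appendix~B]{LLLZ26}. We
include a short proof, in the spirit of \cite{EHKV01}.

\section{Points, obstructions and duality}\label{frame}

\subsection{Points and obstructions}\label{points}
Algebraic stacks are those of \cite{SP}, and cohomology is taken on their big
\'etale sites. Linear $k$-groups are smooth, so their fppf and \'etale torsors
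are the same; $H^1(-,G)$ is the set of isomorphism classes of $G$-torsors. The
set $\cX(\Ak)$ consists of the isomorphism classes of $k$-morphisms
$\Spec\Ak\to\cX$.

Let $F$ be a contravariant functor on $k$-stacks that identifies $2$-isomorphic
morphisms. Call an element of $F(\Ak)$ \emph{global} if it comes from $F(k)$,
and put, as in \cite{LW23},
\[
 \cX(\Ak)^F=\{x\in\cX(\Ak)\mid x^*f\text{ is global for all }f\in F(\cX)\}.
\]
The functor $\Br=H^2(-,\Gm)$ gives $\cX(\Ak)^{\Br}$, and
\[
 \cX(\Ak)^\sdesc=\bigcap_{G\text{ commutative}}\cX(\Ak)^{H^2(-,G)},\qquad
 \cX(\Ak)^\conn=\bigcap_{G\text{ connected}}\cX(\Ak)^{H^1(-,G)},
\]
where $G$ runs over linear $k$-groups. By
\cite[Corollary~2.9 and Theorem~2.13]{Ces15}, restriction to the completions
gives bijections
\begin{equation}\label{eq_adelic}
 \Br\Ak=\bigoplus_v\Br k_v,\qquad
 H^1(\Ak,G)=\bigoplus_vH^1(k_v,G)\quad(G\text{ connected linear}).
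\end{equation}
The second sum denotes the families that are trivial at almost all places. A
class in $\Br\Ak$ is global if and only if its invariants add up to zero.

\subsection{Tate duality}
Put $\Gamma=\Gal(\bar k/k)$, and let $D(k)$ be the bounded below derived
category of discrete $\Gamma$-modules. Let
\[
 J=\varinjlim_L\mathbf A_L^\times,\qquad C=J/\bar k^\times,
\]
where $L\subset\bar k$ runs over the finite extensions of $k$. Recall that
$H^2(k,C)=\QQ/\ZZ$, and write $(-)^*=\Hom(-,\QQ/\ZZ)$. Applying $H^2(k,-)$ to
morphisms defines a map, natural in $M\in D(k)$,
\[
 \alpha_M\colon\Hom_{D(k)}(M,C)\longrightarrow H^2(k,M)^*.
\]

\begin{thm}[{Tate; \cite[Theorem~I.4.6]{Mil06}}]\label{thm_tate}
Let $N$ be a finitely generated $\Gamma$-module. The map
$\alpha_{N[-r]}\colon\Ext^r_\Gamma(N,C)\to H^{2-r}(k,N)^*$ is bijective for
$r=1,2$. It is surjective for $r=0$ and $N$ finite.
\end{thm}

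For a stack $z\colon\cZ\to\Spec k$, let $Rz_*$ be the derived direct image to
the small \'etale site of $k$, and $z^*$ its left adjoint. For $M\in D(k)$ we
write $H^2(\cZ,M)=H^2(\cZ,z^*M)$ and
\[
 \Hom_\cZ(M,\Gm)=\Hom_{D(\cZ_\et)}(z^*M,\Gm)=\Hom_{D(k)}(M,Rz_*\Gm).
\]
In particular, $\Hom_k(M,\Gm)=\Hom_{D(k)}(M,\bar k^\times)$. A class in
$H^2(\cZ,M)$ is a morphism $\ZZ[-2]\to z^*M$, so composition is a pairing
\[
 \Hom_\cZ(M,\Gm)\times H^2(\cZ,M)\longrightarrow\Br\cZ,\qquad
 (u,\beta)\longmapsto u\circ\beta,
\]
which commutes with pullback in $\cZ$. An element defined over $k$ and its
pullbacks will be denoted by the same letter.

\begin{lem}\label{lem_global}
Suppose that $H^i(M)=0$ for $i>2$. Then
$\Hom_\Ak(M,\Gm)=\Hom_{D(k)}(M,J)$. For $u$ in this group, let
$\bar u\colon M\to C$ be its composite with $J\to C$. Then
\begin{enumerate}
\item[(i)] $u$ is global if and only if $\bar u=0$;
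\item[(ii)] $u\circ\gamma\in\Br\Ak$ is global for every $\gamma\in H^2(k,M)$
 if and only if $\alpha_M(\bar u)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $z\colon\Spec\Ak\to\Spec k$ we have
$R^iz_*\Gm=\varinjlim_LH^i(\mathbf A_L,\Gm)$. This is $J$ for $i=0$. It vanishes
for $i=1,2$ by \eqref{eq_adelic}, because finitely many local Brauer classes are
split by a single finite extension of the number field. So
$\tau_{\le2}Rz_*\Gm=J$, which gives the first assertion. Now (i) follows from
the exact sequence $0\to\bar k^\times\to J\to C\to0$, and (ii) is (i) applied to
$u\circ\gamma\colon\ZZ[-2]\to J$.
\end{proof}

\begin{cor}\label{cor_PT}
Let $S$ be a $k$-group of multiplicative type with character module $\hat S$,
and let $r=1$ or $2$. A class $u\in H^r(\Ak,S)$ is global provided that
$u\cup\gamma\in\Br\Ak$ is global for every $\gamma\in H^{2-r}(k,\hat S)$.
\end{cor}

\begin{proof}
The \'etale sheaf $\Gm$ is divisible in characteristic zero, so
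$S=R\mathcal{H}om(\hat S,\Gm)$. Hence $H^r(-,S)=\Hom_{(-)}(\hat S[-r],\Gm)$, and
$u\cup\gamma=\pm u\circ\gamma$. As $\alpha_{\hat S[-r]}$ is injective,
Lemma~\ref{lem_global} gives the result.
\end{proof}

\section{Comparison of cohomological obstructions}\label{comparison}

In this section $\cX$ is an arbitrary algebraic $k$-stack.

\subsection{The second descent obstruction}

\begin{thm}\label{thm_2desc}
We have $\cX(\Ak)^{\Br}=\cX(\Ak)^\sdesc$.
\end{thm}

\begin{proof}
Taking $G=\Gm$ gives $\supseteq$. Conversely, let $x\in\cX(\Ak)^{\Br}$. A
commutative linear $k$-group has the form $S\times\mathbf G_a^d$ with $S$ of
multiplicative type, and $H^2(\Ak,\mathbf G_a)=0$ because $\Spec\Ak$ is affine.
So we need only consider $f\in H^2(\cX,S)$. For every $\chi\in H^0(k,\hat S)$
the class $x^*f\cup\chi=x^*(\chi_*f)$ is global, since $\chi_*f\in\Br\cX$. By
Corollary~\ref{cor_PT}, $x^*f$ is global.
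\end{proof}

\subsection{The connected descent obstruction}
We use three classical facts over the local fields $k_v$.
\begin{enumerate}
\item[(a)] If $G$ is connected reductive, every class in $H^1(k_v,G)$ comes from
 a maximal $k_v$-torus of $G$ \cite[Lemma~10.2]{Kot86}.
\item[(b)] (Kneser) If $v$ is finite and $H$ is semisimple and simply connected,
 then $H^1(k_v,H)=1$, and $H$ has an anisotropic maximal $k_v$-torus
 \cite[Theorems~6.4 and 6.21]{PR94}.
\item[(c)] (Tate--Nakayama) If $v$ is finite and $T$ is a torus, the cup product
 identifies $H^1(k_v,T)$ with $H^1(k_v,\hat T)^*$
 \cite[Corollary~I.2.3]{Mil06}.
\end{enumerate}

\begin{thm}\label{thm_conn}
We have $\cX(\Ak)^{\Br}\subseteq\cX(\Ak)^\conn$.
\end{thm}

\begin{proof}
Let $x\in\cX(\Ak)^{\Br}$, let $G$ be connected linear, and let $f\in H^1(\cX,G)$.
We must show that $\xi=x^*f=(\xi_v)_v$ is global. We shall lift $\xi$ to a
maximal torus, and correct the lift at one place so that
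Corollary~\ref{cor_PT} applies.

Dividing $G$ by its unipotent radical does not change $H^1$ over $k$ or $k_v$
\cite[Lemme~1.13]{San81}, hence not over $\Ak$ by \eqref{eq_adelic}. So we may
assume that $G$ is reductive. Let $\rho\colon H\to G$ be the simply connected
cover of its derived group.

\emph{Lifting to a torus.} Let $\Sigma$ be the finite set of places with
$\xi_v\ne1$, and fix a finite place $w\notin\Sigma$. For $v\in\Sigma$, choose by
(a) a maximal torus $T_v\subset G_{k_v}$ from which $\xi_v$ comes. By (b),
choose a maximal torus $T_w\subset G_{k_w}$ with $\rho^{-1}(T_w)$ anisotropic.
For $v\in\Sigma\cup\{w\}$, the $G(k_v)$-conjugates of the regular elements of
$\Lie T_v$ form a nonempty open subset of $(\Lie G)\otimes k_v$, since the
conjugation map is smooth there. By weak approximation, some element of
$\Lie G$ lies in all these open sets. Its connected centralizer is a maximal
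$k$-torus $T$ that is $G(k_v)$-conjugate to each $T_v$. Thus $\xi$ is the image
of a class $t\in H^1(\Ak,T)$ with $t_w=0$, and the torus $T'=\rho^{-1}(T)$ is
anisotropic over $k_w$. Define
\[
 \lambda\colon H^1(k,\hat T)\to\QQ/\ZZ,\qquad
 \lambda(\gamma)=\sum_v\inv_v(t_v\cup\gamma).
\]

\emph{Claim: $\lambda$ vanishes on the kernel of
$H^1(k,\hat T)\to H^1(k_w,\hat T')$.} Let $\gamma$ be in this kernel. The
decomposition group $\Gamma_w$ has no nonzero invariants in $\hat T'\otimes\QQ$.
Hence $H^1(k,\hat T')\to H^1(k_w,\hat T')$ is the inclusion
$(\hat T'\otimes\QQ/\ZZ)^\Gamma\subseteq(\hat T'\otimes\QQ/\ZZ)^{\Gamma_w}$, and
$\gamma$ already dies in $H^1(k,\hat T')$. Choose a quasi-trivial torus $P$
mapping onto the connected centre of $G$. We obtain a central extension and its
restriction to $T$,
\[
 1\to Z\to H\times P\to G\to1,\qquad 1\to Z\to T'\times P\to T\to1,
\]
with compatible boundary maps $\delta$ from $H^1$ to $H^2(-,Z)$
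\cite[IV.4.2]{Gir71}. As $H^1(k,\hat P)=0$, the dual of the second sequence
shows that $\gamma=\partial\chi$ for some $\chi\in H^0(k,\hat Z)$. Therefore
\[
 t\cup\gamma=\pm\chi_*\delta t=\pm\chi_*\delta\xi=\pm x^*(\chi_*\delta f).
\]
This class is global because $\chi_*\delta f\in\Br\cX$. So $\lambda(\gamma)=0$.

\emph{Correcting at $w$.} By the claim and the divisibility of $\QQ/\ZZ$, the
map $\lambda$ is induced by a character of $H^1(k_w,\hat T')$. By (c), there is
$\theta\in H^1(k_w,T')$ such that
$\lambda(\gamma)=-\inv_w(\rho_*\theta\cup\gamma)$ for all $\gamma$. Replace the
component $t_w=0$ of $t$ by $\rho_*\theta$. The new class is orthogonal to
$H^1(k,\hat T)$, so it is global by Corollary~\ref{cor_PT}. Its image in
$H^1(\Ak,G)$ is still $\xi$, because the map $H^1(k_w,T')\to H^1(k_w,G)$ factors
through $H^1(k_w,H)=1$. Hence $\xi$ is global.
\end{proof}

\section{The Brauer--Manin set of a product}\label{prod}

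\begin{thm}\label{thm_prod}
Let $\cX$ and $\cY$ be smooth quasi-separated algebraic $k$-stacks of finite
type with affine stabilizers, with $\cY$ geometrically connected. Then the
bijection $(\cX\times_k\cY)(\Ak)=\cX(\Ak)\times\cY(\Ak)$ identifies
$(\cX\times_k\cY)(\Ak)^{\Br}$ with $\cX(\Ak)^{\Br}\times\cY(\Ak)^{\Br}$.
\end{thm}

We keep these hypotheses throughout the section. Let $p_1,p_2$ be the
projections of $\cX\times_k\cY$, and $q\colon\cY\to\Spec k$ the structure
morphism. For an integer $n\ge1$ put
\[
 M=\tau_{\le2}Rq_*\mu_n\in D(k),
\]
and let $e\colon q^*M\to\mu_n$ be the morphism given by adjunction. Through
$\mu_n\subset\Gm$, we also regard $e$ as an element of $\Hom_\cY(M,\Gm)$.

\subsection{Brauer classes on the product}

\begin{lem}\label{lem_torsion}
If $\cZ$ is a smooth quasi-separated algebraic $k$-stack of finite type with
affine stabilizers, then $\Br\cZ$ is torsion.
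\end{lem}

\begin{proof}
We may assume that $\cZ$ is connected. The $\Gm$-gerbe $\cG\to\cZ$ of a class
$b\in\Br\cZ$ is connected and satisfies the same hypotheses as $\cZ$. A
quasi-compact quasi-separated stack with affine stabilizers has a finite
stratification by stacks that are quasi-affine over some $B\mathrm{GL}_m$
\cite[Proposition~2.6]{HR15}. So a dense open $j\colon\cU\to\cG$ carries a
vector bundle on which the stabilizers act faithfully. Decompose it under the
central $\Gm$. Some nonzero summand has nonzero weight, and its determinant is a
line bundle $L$ of weight $d\ne0$.

The sheaf $j_*L$ is the union of its coherent subsheaves \cite{Ryd16}, so one of
them extends $L$. Its double dual is reflexive of rank one on a smooth stack,
hence invertible, and it has weight $d$ because $\cG$ is connected. This line
bundle is a morphism of gerbes $\cG\to B\Gm\times\cZ$ inducing the $d$-th power
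map on $\Gm$. Thus $db=0$.
\end{proof}

\begin{lem}\label{lem_bc}
The modules $H^i(M)$ are finite, and every class in $H^2(\cX\times_k\cY,\mu_n)$
has the form $p_2^*e\circ p_1^*\beta$ with $\beta\in H^2(\cX,M)$.
\end{lem}

\begin{proof}
We first check that each $R^iq_*\mu_n$ is finite, and that its formation
commutes with base change to (the small \'etale site of) any smooth $k$-scheme.
For a scheme of finite type in place of $\cY$, these are the finiteness theorem
\cite[Th.\ finitude, 1.1]{SGA4h} and the smooth base change theorem
\cite[XVI, 1.2]{SGA4}. The spectral sequence of the \v{C}ech nerve of a finite
type atlas \cite[Tag~06XJ]{SP} extends both statements first to quasi-separated
algebraic spaces of finite type, using an \'etale atlas, and then to $\cY$.

Let $p\colon\cX\to\Spec k$ be the structure morphism. Since $p$ is smooth, the
base change map $p^*Rq_*\mu_n\to Rp_{1*}\mu_n$ is an isomorphism on the
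lisse-\'etale site of $\cX$. That site computes the cohomology of $\cX$
\cite[Tag~0GR0]{SP}, so
\[
 H^2(\cX,M)=H^2(\cX,Rq_*\mu_n)\xrightarrow{\ \sim\ }
 H^2(\cX,Rp_{1*}\mu_n)=H^2(\cX\times_k\cY,\mu_n).
\]
By adjunction, this map sends $\beta$ to $p_2^*e\circ p_1^*\beta$.
\end{proof}

\subsection{Evaluation at a Brauer--Manin point}
The next statement says that, as far as $M$ is concerned, a Brauer--Manin point
behaves like a rational point.

\begin{prop}\label{prop_split}
For every $y\in\cY(\Ak)^{\Br}$, the element $y^*e\in\Hom_\Ak(M,\Gm)$ is global.
\end{prop}

\begin{proof}
Put $u=y^*e$. For $\gamma\in H^2(k,M)$, the class
$u\circ\gamma=y^*(e\circ\gamma)$ is global because $e\circ\gamma\in\Br\cY$. By
Lemma~\ref{lem_global}, we know that $\alpha_M(\bar u)=0$, and we must show that
$\bar u=0$.

Since $\cY$ is geometrically connected, $H^0(M)=\mu_n$. So there is a
distinguished triangle
\[
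 \mu_n\to M\to M'\to\mu_n[1],\qquad M'=\tau_{\ge1}M,
\]
and $e$ restricts to the identity on $\mu_n$. This has two consequences. First,
$u$ maps $\mu_n$ into $\bar k^\times$, so $\bar u$ factors through a morphism
$\psi\colon M'\to C$. Second, $\mu_n\to M$ has the retraction $y_v^*e$ over each
$k_v$. As $H^3(k,\mu_n)\to\prod_vH^3(k_v,\mu_n)$ is injective
\cite[Theorem~I.4.10(c)]{Mil06}, so is $H^3(k,\mu_n)\to H^3(k,M)$. Hence
$H^2(k,M)\to H^2(k,M')$ is surjective, and $\alpha_{M'}(\psi)=0$.

It remains to see that $\alpha_{M'}$ is injective. The modules $N_i=H^i(M)$ are
finite, and the triangle $N_1[-1]\to M'\to N_2[-2]\to N_1$ gives a diagram with
exact rows
\[
\begin{CD}
\Hom_\Gamma(N_1,C) @>>> \Ext^2_\Gamma(N_2,C) @>>> \Hom_{D(k)}(M',C)
 @>>> \Ext^1_\Gamma(N_1,C)\\
@VVV @VVV @VV{\alpha_{M'}}V @VVV\\
H^2(k,N_1)^* @>>> H^0(k,N_2)^* @>>> H^2(k,M')^* @>>> H^1(k,N_1)^*,
\end{CD}
\]
which commutes by the naturality of $\alpha$. By Theorem~\ref{thm_tate}, the
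first vertical map is surjective, and the second and fourth are injective. The
four lemma shows that $\alpha_{M'}$ is injective. So $\psi=0$ and $\bar u=0$.
\end{proof}

\subsection{Proof of the product formula}

\begin{proof}[Proof of Theorem~\ref{thm_prod}]
If $(x,y)\in(\cX\times_k\cY)(\Ak)^{\Br}$, then $x\in\cX(\Ak)^{\Br}$ and
$y\in\cY(\Ak)^{\Br}$ by functoriality. Conversely, take such $x$ and $y$, and
let $b\in\Br(\cX\times_k\cY)$. By Lemma~\ref{lem_torsion} and the Kummer
sequence, $b$ comes from $H^2(\cX\times_k\cY,\mu_n)$ for some $n$. For this $n$,
Lemma~\ref{lem_bc} gives $b=p_2^*e\circ p_1^*\beta$ with $\beta\in H^2(\cX,M)$.
By Proposition~\ref{prop_split}, $y^*e$ comes from some $s\in\Hom_k(M,\Gm)$. Put
$b_y=s\circ\beta\in\Br\cX$. Then
\[
 (x,y)^*b=y^*e\circ x^*\beta=s\circ x^*\beta=x^*b_y,
\]
and this class is global because $x\in\cX(\Ak)^{\Br}$.
\end{proof}

\end{document}
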